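\documentclass[aps,pra,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bv}{\mathbf v}
\newcommand{\E}{\mathbb E}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{Complete-graph $XY$-mixers: exact circuits of optimal size and depth at every Hamming weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $XY$ Hamiltonian on a complete graph is a natural mixer for the Quantum Alternating Operator Ansatz (QAOA) under a Hamming-weight constraint. Wang, Rubin, Dominy, and Rieffel implemented it on $\kappa$ qubits without Trotter error, with $O(\kappa^2)$ gates in depth $O(\kappa)$, when $\kappa$ is a power of two and the register is one-hot. We implement it exactly on the whole Hilbert space, for every $\kappa$ and every mixing angle, with $O(\kappa)$ gates in depth $O(\log\kappa)$. Both bounds are optimal. The circuit uses $O(\kappa)$ ancillas and no measurements. On a line of qubits it runs in depth $O(\kappa)$, which is also optimal. The main step shows that two weak measurements and one rotation bring a spin of unknown length to its highest-weight state with constant probability. The same step gives an exact, nondestructive measurement of the total spin of $\kappa$ qubits at linear size and logarithmic depth.
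\end{abstract}

\maketitle

\section{Introduction}

The Quantum Alternating Operator Ansatz (QAOA)~\cite{Farhi,Hadfield} handles a hard constraint by using a mixer that never leaves the feasible subspace. Many constraints fix the Hamming weight of a register. The weight is one for a one-hot encoded integer. It can be a constant fraction of the register in graph bisection, maximum $k$-vertex cover, and portfolio selection. The $XY$ Hamiltonians conserve the weight, and the one on the complete graph is distinguished by treating all qubits alike.

Wang, Rubin, Dominy, and Rieffel~\cite{Wang} found numerically that this mixer outperforms the ring mixer for graph coloring. They also showed that, for $\kappa$ a power of two, its $\binom\kappa2$ terms can be grouped into $\kappa-1$ layers that commute at weights $1$ and $\kappa-1$. At general weight that circuit is no longer exact~\cite{Cook}, and Trotter error remains a concern in applications~\cite{Awasthi}.

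Later results improve on this circuit in different ways (Table~\ref{tb:compare}). At weight one the mixer is a Grover mixer~\cite{Grover} about the $W$-state, so logarithmic-depth $W$-state preparation~\cite{Cruz} settles that case. At general weight the Hamiltonian is diagonalized by the Schur transform~\cite{BCH}, for which Gu, Somma, and \c{S}ahino\u{g}lu give an exact circuit with $O(\kappa^3)$ gates~\cite{Gu}. Prakash \emph{et al.}~\cite{Prakash} recently obtained a Schur transform with near-linear size and polylogarithmic depth, but it is approximate.

It is also now known that any unitary of dimension $D$ has an exact circuit of depth $O(\log D)$~\cite{NSY,YZZ} and size $O(D^2)$~\cite{YZZ}. Inserting this into generalized phase estimation~\cite{Harrow} is a natural route to logarithmic depth. The Fourier transform needed there has dimension $\Omega(\kappa)$, however, so generic synthesis spends at least quadratically many gates on it.

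\begin{table*}[t]
\begin{tabular}{|l|l|l|l|l|}\hline
Construction & Hamming weights & Error & Gates & Depth\\\hline\hline
Commuting layers~\cite{Wang}, $\kappa$ a power of two & $1,\ \kappa-1$ & $0$ & $O(\kappa^2)$ & $O(\kappa)$\\\hline
Grover mixer~\cite{Grover,Cruz} & $1,\ \kappa-1$ & $0$ & $O(\kappa)$ & $O(\log\kappa)$\\\hline
Sequential Schur transform~\cite{BCH,Gu} & all & $0$ & $O(\kappa^3)$ & $\operatorname{poly}(\kappa)$\\\hline
Parallel Schur transform~\cite{Prakash} & all & $\epsilon$ & $\kappa\polylog(\kappa/\epsilon)$ & $\polylog(\kappa/\epsilon)$\\\hline
This work & all & $0$ & $\Theta(\kappa)$ & $\Theta(\log\kappa)$\\\hline
\end{tabular}
\caption{Circuits for the complete-graph $XY$-mixer on all-to-all connected hardware.}
\label{tb:compare}
\end{table*}

In this work we obtain exactness, linear size, and logarithmic depth together, at all weights. We avoid the Schur transform, because the mixer only needs a phase that depends on the total spin $j$. A constant number of collective measurements and rotations identifies $j$ with probability $3/4$. We then convert this imperfect estimate into the exact phase at constant overhead. One further ingredient gives an exact measurement of $j$, known as weak Schur sampling, at the same asymptotic cost as computing a Hamming weight.

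Several of our tools are established. Collective measurements have been used to steer toward Dicke states~\cite{Yu} and to project onto spin zero~\cite{Rule}, and other spin filters appear in Ref.~\cite{Siwach}. Our weak measurements follow the idea of Arthurs and Kelly~\cite{AK}, with the cosine window of optimal quantum clocks~\cite{Buzek}. We also use Fej\'er's quadrature~\cite{Fejer}, the Peierls--Yoccoz projection integral~\cite{PY}, linear combinations of unitaries~\cite{LCU}, and exact and oblivious amplitude amplification~\cite{BHMT,OAA}. Mosca and Zalka~\cite{MZ} made an algorithm exact by equalizing its success probabilities before amplifying, and Ref.~\cite{YZZ} also corrects an approximate circuit to an exact one. To our knowledge, the constant-round estimate of $j$, the linear-size filter, and the resulting optimal bounds are new.

Section~\ref{sec:qaoa} recalls the QAOA setting. Section~\ref{sec:problem} states the problem and the circuit primitives. Section~\ref{sec:circuits} gives the constructions, the lower bounds, and the version for a line of qubits. Three lemmas are proved in the Appendices.

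\section{The QAOA framework}\label{sec:qaoa}

A level-$p$ QAOA circuit starts from a feasible state and alternates $p$ times between a phase separator $e^{-i\gamma H_{\rm PS}}$ and a mixer. We consider a register of $\kappa\ge2$ qubits whose feasible strings have weight $k$. In the terminology of Ref.~\cite{Wang}, the \emph{simultaneous complete-graph mixer} is
\begin{equation}
U(\beta)=e^{-i\beta H},\qquad H=\frac12\sum_{c<c'}(X_cX_{c'}+Y_cY_{c'}).
\end{equation}
If a problem has several such registers, their mixers run in parallel.

The natural initial state is the Dicke state, the uniform superposition of all strings of weight $k$. It can be prepared exactly with $O(\kappa)$ gates in depth $O(\log\kappa)$~\cite{Dicke}. A two-local phase separator on a graph of bounded degree takes $O(\kappa)$ gates and constant depth. For such problems the mixer has been the most expensive component. Theorem~\ref{thm:mixer} below brings the entire level-$p$ circuit to $O(p\kappa)$ gates and depth $O(p\log\kappa)$, with no error.

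\section{Problem formulation}\label{sec:problem}

Our circuits consist of CNOTs and arbitrary single-qubit gates. Connectivity is all-to-all until Sec.~\ref{sec:line}.

\begin{problem}
Given $\kappa$ and $\beta$, find a circuit of least size and depth that maps $\ket\psi\ket{0\cdots0}$ to $(U(\beta)\ket\psi)\ket{0\cdots0}$ for every $\kappa$-qubit state $\ket\psi$.
\end{problem}

\subsection{The mixer in terms of the total spin}

Let $J_x=\frac12\sum_cX_c$, and define $J_y$ and $J_z$ likewise. Expanding $J_x^2+J_y^2$ gives
\begin{equation}\label{eq:H}
H=\bJ^2-J_z^2-\kappa/2 .
\end{equation}
Write $\Pi_j$ for the projector onto $\bJ^2=j(j+1)$ and $P_m$ for the projector onto $J_z=m$. Here $0\le j\le\kappa/2$, and both $j$ and $m$ lie in $\mathbb Z+\kappa/2$. Weight $k$ corresponds to $m=\kappa/2-k$.

The range of $\Pi_j$ is a spin-$j$ representation tensored with a multiplicity space. We call an operator \emph{collective} if it lies in the algebra generated by $J_x,J_y,J_z$. Collective operators conserve $j$ and act trivially on the multiplicity space. We therefore omit that space and write states as $\ket{j,m}$.

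\subsection{Building blocks}\label{sec:blocks}

Besides layers of single-qubit gates, we use three kinds of block. Each has size $O(\kappa)$ and depth $O(\log\kappa)$.

\paragraph{Counting.}
This block adds the Hamming weight of $O(\kappa)$ qubits to a register. The weight of $n$ bits is computed by a network of adders with size $O(n)$ and depth $O(\log n)$~\cite{MP}. We run the network reversibly, add its output, and undo it. Up to $O(\log\kappa)$ disjoint groups of qubits, of total size $O(\kappa)$, may be counted in parallel.

\paragraph{Tables.}
A table maps $\ket i\ket0$ to $\ket i\ket{\psi_i}$ for prescribed states $\ket{\psi_i}$, where the two registers have joint dimension $O(\kappa)$. By Theorem~1 of Ref.~\cite{YZ}, such a map on $n$ qubits in total has an exact circuit of size $O(2^n)$ and depth $O(n)$, using $O(2^n)$ ancillas that are returned to zero.

\paragraph{Arithmetic.}
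This is any circuit of size $\polylog\kappa$ and depth $O(\log\kappa)$. It covers the following operations on $O(\log\kappa)$-bit numbers: comparisons, products, sums of $O(\log\kappa)$ terms, and reciprocals, square roots, and arctangents to $O(\log\kappa)$ bits. All of these have Boolean circuits of size polynomial and depth polylogarithmic in the number of bits. For the last three, one reduces the range and sums a geometrically convergent power series, computing the powers in parallel by repeated squaring; see also Ref.~\cite{Reif}. Arithmetic also covers the exact phase $e^{i\omega n}$, where $n$ is an integer computed in this way and $\omega$ is any real constant. This takes one phase gate per bit of $n$.

\medskip
We call a circuit \emph{short} if it consists of a bounded number of blocks and their inverses, the bound being independent of $\kappa$. A short circuit has $O(\kappa)$ gates, $O(\kappa)$ ancillas, and depth $O(\log\kappa)$. The following operations are short:
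\begin{enumerate}
\item Adding $J_x$, $J_y$, or $J_z$ to a register, by counting in the corresponding basis. Half-integers are stored doubled.
\item Applying $e^{-i\theta J_y}$ or $e^{-i\theta J_z}$, where $\theta$ is a fixed real multiple of an integer held in a register. We count, apply a phase, and undo the count.
\item Testing whether $O(\kappa)$ qubits are all zero, or reflecting about that state.
\item Tossing a coin whose bias is any function of a register with $O(\kappa)$ values, by a table.
\end{enumerate}

We describe procedures using measurements and random choices, but all are run coherently. An outcome is written into a fresh register, and later steps are controlled on it. A rejection only sets a flag.

\section{Circuit realizations}\label{sec:circuits}

A measurement of $J_z$ never returns more than $j$, and it returns $j$ on the highest-weight state $\ket{j,j}$. We can therefore learn $j$ by steering the register toward that state. The next two subsections do this without prior knowledge of $j$.

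\subsection{Randomizing the magnetization}

Let $Q$ be the power of two with $\kappa<Q\le2\kappa$. For $t=1,\dots,Q$, Fej\'er's nodes and weights are
\begin{equation}\label{eq:fejer}
\theta_t=\frac{(2t-1)\pi}{2Q},\quad
w_t=\frac1Q\Big(1-2\sum_{l=1}^{Q/2-1}\frac{\cos2l\theta_t}{4l^2-1}\Big).
\end{equation}
Let $d^j_{mm'}(\theta)=\bra{j,m}e^{-i\theta J_y}\ket{j,m'}$ be the real Wigner functions. Appendix~\ref{app:quad} proves the following.

\begin{lemma}\label{lem:quad}
The $w_t$ form a probability distribution, and $w_t\le7t/Q^2$. For spins $j,\ell\le\kappa/2$ and $|m|,|m'|\le\min(j,\ell)$,
\begin{equation}\label{eq:orth}
\sum_tw_t\,d^j_{mm'}(\theta_t)\,d^\ell_{mm'}(\theta_t)=\frac{\delta_{j\ell}}{2j+1}.
\end{equation}
\end{lemma}

The short procedure \textsc{Randomize} measures $J_z$, draws $t$ with probability $w_t$, applies $e^{-i\theta_tJ_y}$, and measures $J_z$ again. Call the last outcome $m$. On an input of spin $j$ the register ends in $\ket{j,m}$. By Eq.~\eqref{eq:orth}, $m$ is uniform on $\{-j,\dots,j\}$, whatever the first outcome was.

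Suppose \textsc{Randomize} is followed by collective operations that use only $m$ and later outcomes. Any event $\mathcal A$ determined by those outcomes has a POVM element of the form
\begin{equation}\label{eq:povm}
E_{\mathcal A}=\sum_j\Pr[\mathcal A\,|\,j]\,\Pi_j .
\end{equation}
Indeed, $E_{\mathcal A}$ is collective, the first measurement makes it diagonal in $J_z$, and the uniformity of $m$ makes its diagonal constant for each $j$.

\subsection{Aligning the spin with two weak measurements}

With probability at least $1/2$, $|m|$ is within a factor of two of $j$. This is enough to choose the resolution of a weak measurement. A measurement with resolution $L$ disturbs the other spin components by about $j/L$, so error and disturbance balance at $L\sim\sqrt j$. Set
\begin{equation}
L=\max\big(1,\lfloor\sqrt{6|m|}\rfloor\big),\qquad
\varphi(u)=\frac1{\sqrt L}\cos\frac{\pi u}{2L}
\end{equation}
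for integers $|u|\le L$, with $\varphi(u)=0$ otherwise. The procedure \textsc{Align} is:
\begin{enumerate}
\item Prepare a pointer $\sum_u\varphi(u)\ket u$ and add $J_x$ to it. The reading $x$ has Kraus operator $A_x=\varphi(x-J_x)$.
\item Do the same with $J_y$ and a second pointer. The reading $y$ has Kraus operator $B_y=\varphi(y-J_y)$.
\item Compute the polar angle $\vartheta$ and azimuth $\phi$ of $\bv=(x,y,m)$, each to within $1/(200\kappa)$. An undefined angle is set to zero. Apply $e^{i\vartheta J_y}e^{i\phi J_z}$, which turns $\bv$ toward the positive $z$ axis.
\end{enumerate}
Both $L$ and $u$ take $O(\sqrt\kappa)$ values, so each pointer is prepared by one table. Hence \textsc{Align} is short.

\begin{lemma}\label{lem:align}
Let $j\ge6$ and $j/2\le|m|\le j$. After \textsc{Align} is applied to $\ket{j,m}$, a measurement of $J_z$ returns $j$ with probability at least $1/3$.
\end{lemma}

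The proof, in Appendix~\ref{app:align}, needs only a second moment. After the two measurements, the mean of $|\bJ-\bv|^2$ is at most $2.2j$. This operator is at least $j$ on the highest-weight state along $\bv$, and at least $3j-1$ on every state orthogonal to it.

For $j>0$, the number of values of $m$ with $|m|\ge j/2$ is $2(\lfloor j/2\rfloor+1)\ge j+1/2$. This is at least half of all values. So for $j\ge6$, \textsc{Randomize} followed by \textsc{Align} gives
\begin{equation}\label{eq:sixth}
\Pr[J_z=j]\ge1/6 .
\end{equation}

\subsection{Linear size, logarithmic depth complete-graph mixer}

\begin{theorem}\label{thm:mixer}
For any complex numbers $F_j$ of modulus one, the unitary $F=\sum_jF_j\Pi_j$ is implemented exactly by a short circuit that returns all ancillas to zero. In particular, for every $\kappa$ and $\beta$, the mixer $U(\beta)$ has an exact circuit with $O(\kappa)$ gates and depth $O(\log\kappa)$.
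\end{theorem}

\begin{proof}
One round consists of \textsc{Randomize}, with outcome $m$, then \textsc{Align}, then a measurement of $J_z$, with outcome $\ell$. Run eight rounds. Let $i$ be the largest of all the values $|m|$ and $\ell$ observed, and let $C$ be the short circuit that computes $i$ in this way.

On an input of spin $j$ we always have $0\le i\le j$. Each round observes the value $j$ with probability at least $1/6$, regardless of earlier rounds. For $j\ge6$ this is Eq.~\eqref{eq:sixth}. For $0<j<6$ we have $\Pr[|m|=j]=2/(2j+1)\ge1/6$, and for $j=0$ it is certain. Hence the square stochastic matrix $M_{ji}=\Pr[i\,|\,j]$, indexed by the allowed spins, satisfies
\begin{equation}
M_{jj}\ge1-(5/6)^8>3/4 .
\end{equation}

We now cancel the estimation error by inverting $M$, as in readout-error mitigation. In the maximum-row-sum norm, $\|1-M\|\le1/2$. The Neumann series then gives $\|M^{-1}\|\le2$. The numbers
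\begin{equation}
z_i=\frac12\sum_j(M^{-1})_{ij}F_j
\end{equation}
therefore satisfy $|z_i|\le1$. Let $T$ be the table that reads $i$ and prepares a fresh qubit in $z_i\ket0+\sqrt{1-|z_i|^2}\ket1$. Put $V=C^\dagger TC$. By Eq.~\eqref{eq:povm}, the block of $V$ in which all ancillas start and end at zero is
\begin{equation}
B=\sum_iz_i\sum_jM_{ji}\Pi_j=F/2 .
\end{equation}

One round of oblivious amplitude amplification~\cite{OAA} removes the factor $1/2$. Let $\Lambda_0$ project onto all ancillas of $V$ being zero, and let $R=2\Lambda_0-1$. Expanding the two reflections shows that the corresponding block of $-VRV^\dagger RV$ is
\begin{equation}
3B-4BB^\dagger B=F .
\end{equation}
This block is unitary, so no amplitude leaves it and the ancillas return exactly to zero. The circuit is short.

For the mixer, take $F_j=e^{-i\beta j(j+1)}$. By Eq.~\eqref{eq:H}, it remains to apply $e^{i\beta(J_z^2+\kappa/2)}$, which needs only counting and arithmetic.
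\end{proof}

Each one-round probability is a sum of polynomially many squared entries of products of explicit $(2j+1)$-dimensional matrices. Thus $M$ and the $z_i$ can be computed classically with $\operatorname{poly}(\kappa)$ arithmetic operations and evaluations of elementary functions. The matrix $M$ does not depend on $\beta$.

Theorem~\ref{thm:mixer} also covers the $XXZ$ model on a complete graph, which differs from $H$ by a function of $J_z$. It covers the sum of SWAP operators over the edges of a complete multipartite graph as well. Up to a constant, that Hamiltonian is $\bJ^2$ minus the squared spins of the parts. These terms commute, and the parts can be treated in parallel.

\subsection{Exact measurement of the total spin}

The table $T$ must be recomputed whenever $\beta$ changes. We can avoid this by computing $j$ itself.

\begin{theorem}\label{thm:spin}
A short circuit implements
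\begin{equation}\label{eq:measure}
\ket\psi\ket0\longmapsto\sum_j\Pi_j\ket\psi\ket{2j}
\end{equation}
exactly and returns all other ancillas to zero.
\end{theorem}

Given this circuit, one can compute the integer eigenvalue $j(j+1)-m^2-\kappa/2$ of $H$, apply its phase, and uncompute. Then $\beta$ appears only in $O(\log\kappa)$ single-qubit gates, with angles proportional to $\beta$.

Extracting the bits of $2j$ one at a time with Theorem~\ref{thm:mixer} would cost an extra factor of $\log\kappa$. Instead, we check a guess for $j$ with a test that never accepts a wrong guess. The test uses the following sampler, constructed in Appendix~\ref{app:sampler}. Let $K=1792$.

\begin{lemma}\label{lem:sampler}
There is a short circuit $S$, controlled on a spin value $0\le\ell\le\kappa/2$ and acting on fresh ancillas, that outputs $t$ and accepts with probability
\begin{equation}\label{eq:nu}
\nu_\ell(t)=\frac{\lfloor\ell\rfloor+1}{K}\,w_t\cos^{2\ell}\frac{\theta_t}2
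\end{equation}
for each $t=1,\dots,Q$. Otherwise it rejects.
\end{lemma}

Suppose $J_z$ has just been measured with outcome $\ell\ge0$. The procedure \textsc{Filter} applies $S$, copies its acceptance bit, applies $e^{-i\theta_tJ_y}$ controlled on $t$, and applies $S^\dagger$. It passes if the copied bit indicates acceptance, the ancillas of $S$ are all zero, and a new measurement of $J_z$ again gives $\ell$. Since $d^\ell_{\ell\ell}(\theta)=\cos^{2\ell}(\theta/2)$, Eq.~\eqref{eq:orth} shows that the Kraus operator for passing is
\begin{equation}\label{eq:filter}
\sum_t\nu_\ell(t)\,P_\ell e^{-i\theta_tJ_y}P_\ell
=\frac{\lfloor\ell\rfloor+1}{K(2\ell+1)}\,\Pi_\ell P_\ell .
\end{equation}
Thus \textsc{Filter} passes only if $\ell=j$. In that case its amplitude is at least $1/(2K)$.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Run \textsc{Randomize}, then run \textsc{Align} with probability $1/2$. To skip \textsc{Align}, add zero to the pointers and set the angles to zero. Measure $J_z$ with outcome $\ell$, reject if $\ell<0$, and run \textsc{Filter}.

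For $j\ge6$, Eq.~\eqref{eq:sixth} gives $\Pr[\ell=j]\ge1/12$. For $j<6$, the branch that skips \textsc{Align} gives $\Pr[\ell=j]\ge1/[2(2j+1)]\ge1/24$. The probability $\pi_j$ of passing on spin $j$ is therefore at least $1/(96K^2)$.

Fix an integer $N$, independent of $\kappa$, such that $\alpha=\pi/(4N+2)$ satisfies $\sin^2\alpha\le1/(96K^2)$. After a pass, accept with probability $\sin^2\alpha/\pi_\ell$. A pass implies $\ell=j$, so every spin is now accepted with probability exactly $\sin^2\alpha$.

Let $V$ be this short circuit. Let $\Lambda_0$ project onto all its ancillas being zero, and let $\Lambda_1$ project onto acceptance. By Eq.~\eqref{eq:povm},
\begin{equation}\label{eq:flat}
\Lambda_0V^\dagger\Lambda_1V\Lambda_0=\sin^2\!\alpha\;\Lambda_0 .
\end{equation}
For any input, write
\begin{equation}
V\ket{\psi,0}=\sin\alpha\,\ket{\rm acc}+\cos\alpha\,\ket{\rm rej},
\end{equation}
with unit vectors in the range and the kernel of $\Lambda_1$. Equation~\eqref{eq:flat} gives $V\Lambda_0V^\dagger\ket{\rm acc}=\sin\alpha\,V\ket{\psi,0}$. Hence
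\begin{equation}
G=V(2\Lambda_0-1)V^\dagger(1-2\Lambda_1)
\end{equation}
preserves the plane spanned by $\ket{\rm acc}$ and $\ket{\rm rej}$ and rotates it by $2\alpha$. Since $(2N+1)\alpha=\pi/2$, the short circuit $W=G^NV$ maps $\ket{\psi,0}$ to $\ket{\rm acc}$.

Apply $W$, copy $2\ell$ to the output register, and apply $W^\dagger$. If $\ket\psi$ has spin $j$, then $\ell=j$ throughout $\ket{\rm acc}$. The copy therefore writes $2j$ without disturbing $\ket{\rm acc}$, and $W^\dagger$ restores $\ket{\psi,0}$. Linearity gives Eq.~\eqref{eq:measure}.
\end{proof}

\subsection{Matching lower bounds}\label{sec:lower}

At weight one, $H=\kappa\ket{W_\kappa}\bra{W_\kappa}-1$, where $\ket{W_\kappa}$ is the $W$-state. So $U(\beta)$ moves an excitation from any qubit to any other with probability
\begin{equation}
|e^{-i\beta\kappa}-1|^2/\kappa^2 ,
\end{equation}
while it fixes the all-zero string. If $\beta\kappa\notin2\pi\mathbb Z$, the backward light cone of each output qubit must therefore contain all $\kappa$ inputs.

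A light cone gains at most one qubit per gate and at most doubles per layer. Any exact circuit thus needs at least $\kappa-1$ two-qubit gates and depth at least $\log_2\kappa$, however many ancillas it uses. On a line, a light cone gains at most two qubits per layer, so the depth is at least $(\kappa-1)/2$.

The same bounds apply to Eq.~\eqref{eq:measure}. Its output is $\kappa$ on the all-zero string, and it is $\kappa-2$ with probability $1-1/\kappa$ on any string of weight one. The second-lowest output bit therefore depends on every input.

\subsection{On a line of physical qubits}\label{sec:line}

For linear connectivity, Ref.~\cite{Wang} obtains depth $O(\kappa)$ for a partitioned mixer, which is a product of pairwise terms and in general differs from $U(\beta)$. The simultaneous mixer can be implemented in the same asymptotic depth.

\begin{theorem}
The operations of Theorems~\ref{thm:mixer} and~\ref{thm:spin} have exact nearest-neighbor circuits of depth $O(\kappa)$ on a line of $O(\kappa)$ qubits.
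\end{theorem}

\begin{proof}
Odd--even transposition sorting permutes the line arbitrarily in depth $O(\kappa)$. There are $O(1)$ blocks, so it suffices to implement each in depth $O(\kappa)$ with a layout of our choice.

An arithmetic block has $\polylog\kappa$ gates. Once its qubits are adjacent, it has depth $\polylog\kappa$.

For counting, Fourier transform the target register. Adding one data bit then amounts to a controlled phase with each target qubit~\cite{Draper}. These phases commute. A swap network moves the target register through the data in $O(\kappa)$ layers, and each required pair meets once. Disjoint groups use disjoint segments of the line.

A table on $n$ qubits is a cascade of uniformly controlled rotations, with $O(1)$ of them for each number $i<n$ of controls~\cite{Mottonen}. In the Gray-code circuit for $i$ controls there are $2^i$ single-qubit rotations, and the $d$-th control takes part in $O(2^{i-d})$ CNOTs. Place that control at distance $d$ from the target, as in Ref.~\cite{Bergholm}. The cost is $\sum_dO(d\,2^{i-d})=O(2^i)$ nearest-neighbor gates. Summing over $i$, and adding $\operatorname{poly}(n)$ swaps between rotations, gives $O(2^n)=O(\kappa)$.
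\end{proof}

\section{Conclusion}

The complete-graph $XY$-mixer has exact circuit size $\Theta(\kappa)$ and depth $\Theta(\log\kappa)$ whenever $\beta\kappa\notin2\pi\mathbb Z$. One circuit attains both bounds at all Hamming weights. It uses asymptotically fewer gates than a single pairwise Trotter step. Measuring the total spin has the same complexity.

These results are asymptotic, and we report no simulations. The circuit of Theorem~\ref{thm:mixer} contains $48$ forward or reverse rounds. The unoptimized constants in Theorem~\ref{thm:spin} require $N$ of order $10^4$. For small one-hot registers, the circuits of Refs.~\cite{Wang,Grover} remain preferable. As in those works, exactness assumes continuously adjustable single-qubit gates.

Our construction also uses $O(\kappa)$ ancillas, where Ref.~\cite{Wang} uses none. Recent circuits for Hamming weights~\cite{Zi} and Dicke states~\cite{Dicke} reach logarithmic depth with few or no ancillas. It remains open whether the mixer can do so while keeping linear size.

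\appendix

\section{Proof of the quadrature identity}\label{app:quad}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
The telescoping sum $2\sum_{l\ge n}(4l^2-1)^{-1}=1/(2n-1)$, taken at $n=1$, shows that $w_t>0$. The Fourier series
\begin{equation}
\frac\pi2|\sin\theta|=1-2\sum_{l\ge1}\frac{\cos2l\theta}{4l^2-1}
\end{equation}
and the same sum at $n=Q/2$ give
\begin{equation}
Qw_t\le\frac\pi2\theta_t+\frac1{Q-1}\le\frac{\pi^2t}{2Q}+\frac2Q\le\frac{7t}Q .
\end{equation}

We have $\sum_t\cos n\theta_t=0$ for integers $0<n<2Q$. For $0\le n<Q$, it follows that $\sum_tw_t\cos n\theta_t$ equals $1/(1-n^2)$ when $n$ is even and zero when $n$ is odd. These are the values of $\frac12\int_0^\pi\cos n\theta\,\sin\theta\,d\theta$. Therefore
\begin{equation}\label{eq:exactquad}
\sum_tw_tf(\theta_t)=\frac12\int_0^\pi f(\theta)\sin\theta\,d\theta
\end{equation}
for every even trigonometric polynomial $f$ of degree less than $Q$. Taking $f=1$ gives $\sum_tw_t=1$.

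The function $f=d^j_{mm'}d^\ell_{mm'}$ has integer frequencies of magnitude at most $j+\ell\le\kappa<Q$. It is even, because each factor acquires the sign $(-1)^{m-m'}$ under $\theta\to-\theta$. Equation~\eqref{eq:exactquad} applies, and Schur orthogonality for $SU(2)$ evaluates its right side as $\delta_{j\ell}/(2j+1)$.
\end{proof}

\section{Proof of the alignment bound}\label{app:align}

\subsection{Moments of the window}

Put $h=\pi/(2L)$. Pairing $u$ with $u-L$ for $0\le u<L$ gives $\sum_u\varphi(u)^2=1$. By symmetry, $\sum_uu\,\varphi(u)^2=0$. Define
\begin{equation}
\sigma^2=\sum_uu^2\varphi(u)^2,\qquad \eta_n=\sum_u\varphi(u)\varphi(u+n).
\end{equation}

The quantity $\varphi(u+1)+\varphi(u-1)$ equals $2\cos h\,\varphi(u)$ for $|u|<L$. It equals $L^{-1/2}\sin h$ at $u=\pm L$, and it vanishes elsewhere. Summing it against $\varphi(u)$ gives $\eta_1=\cos h$. Summing its square gives $2+2\eta_2=4\cos^2h+(2/L)\sin^2h$, so
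\begin{equation}\label{eq:g}
g:=\frac{1-\eta_2}2=\Big(1-\frac1{2L}\Big)\sin^2h .
\end{equation}

To find $\sigma^2$, extend $u^2$ periodically from $-L\le u<L$. Its second difference is $2$, except at $u=-L$, where it is $2-4L$. The second difference of $\cos2hu$ is $-4\sin^2h\cos2hu$. Summation by parts over one period gives
\begin{equation}
\sum_{u=-L}^{L-1}u^2\cos2hu=-\frac L{\sin^2h}.
\end{equation}
Over the same range, $\sum_uu^2=L(2L^2+1)/3$. Also $\csc^2h\ge h^{-2}+1/3$, since the Laurent series of $\csc^2h$ has nonnegative coefficients. Hence
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{2L^2+1}6-\frac1{2\sin^2h}\le\Big(\frac13-\frac2{\pi^2}\Big)L^2<0.131L^2 .
\end{equation}

\subsection{The second moment}

Working in an eigenbasis of $J_x$, we find
\begin{gather}
\sum_xA_x^2=1,\qquad\sum_xxA_x^2=J_x,\nonumber\\
\sum_xx^2A_x^2=J_x^2+\sigma^2 .
\end{gather}
If an operator $O$ changes $J_x$ only by $\pm n$, then $\sum_xA_xOA_x=\eta_nO$. The operators $J_y$ and $J_z$ change $J_x$ by $\pm1$. The operator $J_y^2-J_z^2$ changes it by $\pm2$, and $J_y^2+J_z^2$ conserves it. In particular,
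\begin{equation}
\sum_xA_xJ_y^2A_x=J_y^2+g\,(J_z^2-J_y^2).
\end{equation}
The same statements hold for $B_y$ with $x$ and $y$ exchanged.

For an operator $O$ that may depend on the readings, write
\begin{equation}
\E[O]=\sum_{x,y}\bra{j,m}A_xB_y\,O\,B_yA_x\ket{j,m}.
\end{equation}
In the state $\ket{j,m}$, both $J_x^2$ and $J_y^2$ have mean $\tau=[j(j+1)-m^2]/2$. Summing first over $y$ and then over $x$ gives
\begin{align}
\E[x^2-2xJ_x]&=\sigma^2+(1-2\eta_1)\tau,\nonumber\\
\E[y^2-2yJ_y]&=\sigma^2-\tau-g\,(m^2-\tau),\\
\E[m^2-2mJ_z]&=(1-2\eta_1^2)\,m^2 .\nonumber
\end{align}
Let $\Delta=\E[\,|\bJ-\bv|^2\,]$. Adding $\E[\bJ^2]=2\tau+m^2$ to these three lines yields
\begin{equation}\label{eq:Delta}
\Delta=2\sigma^2+[2(1-\eta_1)+g]\tau+[2(1-\eta_1^2)-g]m^2 .
\end{equation}

\subsection{The success probability}

\begin{proof}[Proof of Lemma~\ref{lem:align}]
The hypotheses give $18\le3j\le6|m|\le6j$. So $L\ge4$, $L^2\le6j$, and $(L+1)^2>3j$. Since $L\ge\frac45(L+1)$, the ratio $\lambda=L^2/j$ lies in $[1.92,\,6]$.

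By Eq.~\eqref{eq:g}, the coefficient of $\tau$ in Eq.~\eqref{eq:Delta} is at most $2h^2$. The coefficient of $m^2$ is $(1+\frac1{2L})\sin^2h\le\frac98h^2$. Therefore
\begin{equation}
\Delta\le2\sigma^2+\frac{9\pi^2}{32L^2}\,j(j+1).
\end{equation}
Using Eq.~\eqref{eq:sigma} and $j+1\le7j/6$, we get
\begin{equation}\label{eq:22}
\frac\Delta j\le0.262\,\lambda+\frac{3.24}\lambda<2.2 .
\end{equation}
The last inequality holds because the middle expression is convex in $\lambda$ and is below $2.2$ at both endpoints.

Suppose first that the rotation angles are exact. Rotating and then measuring $J_z$ is the same as measuring the component of $\bJ$ along $\bv$. On the eigenvector of that component with eigenvalue $\ell$, the operator $|\bJ-\bv|^2$ takes the value
\begin{equation}
j(j+1)-2|\bv|\ell+|\bv|^2 .
\end{equation}
This also holds for $\bv=0$, with any choice of axis. For $\ell=j$ the value is at least $j$. For $\ell\le j-1$ it is at least $j(j+1)-(j-1)^2=3j-1$. Hence
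\begin{equation}
\Delta\ge j+(2j-1)\Pr[\ell\ne j].
\end{equation}
Combining this with Eq.~\eqref{eq:22} and $j\ge6$ gives
\begin{equation}
\Pr[\ell\ne j]\le\frac{1.2\,j}{2j-1}\le\frac{36}{55}.
\end{equation}

Since $\|J_y\|=\|J_z\|=\kappa/2$, rounding the two angles changes the rotation by at most $1/200$ in operator norm. It therefore changes any probability by at most $1/100$. The success probability is at least $19/55-1/100>1/3$.
\end{proof}

\section{Construction of the sampler}\label{app:sampler}

A table for $\nu_\ell(t)$ would have order $\kappa^2$ entries. We instead use rejection sampling, with coins that each depend on only one of $t$ and $\ell$. The remaining joint dependence comes from a binomial trial.

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Put
\begin{equation}
r=\lfloor\ell\rfloor,\quad s_t=\sin^2\frac{\theta_t}2,\quad \tilde w_t=w_t(1-s_t)^{\ell-r}.
\end{equation}
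The exponent $\ell-r$ is fixed by the parity of $\kappa$, so $\tilde w_t$ depends only on $t$. The target probability is
\begin{equation}
\nu_\ell(t)=(r+1)\,\tilde w_t\,(1-s_t)^r/K .
\end{equation}
Lemma~\ref{lem:quad} and the inequality $\sin(\theta/2)\ge\theta/\pi$ on $[0,\pi]$ give
\begin{equation}\label{eq:ws}
\tilde w_t\le\frac{7t}{Q^2},\qquad s_t\ge\frac{t^2}{4Q^2}.
\end{equation}
Let $b$ be the integer for which $\rho=(r+1)4^b/Q^2$ lies in $(1/4,1]$. Then $0\le b\le\log_2Q$. The sampler runs as follows.

\begin{enumerate}
\item Draw $a\in\{0,\dots,\log_2Q\}$ with probability $\frac12\,4^{-|a-b|}$. These probabilities sum to at most $5/6$. Reject with the remaining probability.
\item Draw an integer $t$ uniformly from $2^a\le t<2^{a+1}$. Reject if $t>Q$.
\item If $a\le b$, toss two coins with heads probabilities
\begin{equation}\label{eq:coins1}
\frac{Q^2\tilde w_t}{896\cdot2^a}\qquad\text{and}\qquad\rho .
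\end{equation}
Also run $r$ independent trials with success probability $s_t$. Accept if both coins show heads and no trial succeeds.
\item If $a>b$, toss two coins with heads probabilities
\begin{equation}\label{eq:coins2}
\frac{8^a\tilde w_t}{112\,Q^2s_t^2}\qquad\text{and}\qquad\frac{Q^2}{4^{b+1}(r+2)} .
\end{equation}
Also run $r+2$ independent trials with success probability $s_t$. Accept if both coins show heads and exactly two trials succeed.
\end{enumerate}

All four coin probabilities are at most one. By Eq.~\eqref{eq:ws}, the first in Eq.~\eqref{eq:coins1} is at most $14/896$, and the first in Eq.~\eqref{eq:coins2} is at most $8^a/t^3\le1$. The other two are bounded because $1/4<\rho\le1$.

The value of $t$ determines $a$. If $a\le b$, the probability of accepting with output $t$ is
\begin{equation}
\frac{4^{a-b}}{2^{a+1}}\cdot\frac{Q^2\tilde w_t}{896\cdot2^a}\cdot\frac{(r+1)4^b}{Q^2}\cdot(1-s_t)^r .
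\end{equation}
If $a>b$, it is
\begin{multline}
\frac{4^{b-a}}{2^{a+1}}\cdot\frac{8^a\tilde w_t}{112\,Q^2s_t^2}\cdot\frac{Q^2}{4^{b+1}(r+2)}\\
\times\binom{r+2}2s_t^2(1-s_t)^r .
\end{multline}
Both expressions equal $(r+1)\tilde w_t(1-s_t)^r/1792=\nu_\ell(t)$.

It remains to check that the sampler is short. Computing $r$ and $b$ is arithmetic. Step~1 is a table with $O(\log^2\kappa)$ entries. Step~2 applies arithmetic to $\log_2Q$ uniformly random bits. Each of the four coins depends only on $t$ or only on $r$, so each is a table. We toss all four and use the relevant pair.

For the trials, take fresh groups of $1,2,4,\dots,Q$ qubits, which is $O(\kappa)$ qubits in all. Rotate them collectively by $\theta_t$ about the $y$ axis. Given $t$, each qubit is then independently $1$ with probability $s_t$. Count the ones in each group. Finally, add the counts of the groups selected by the binary digits of $r$ or $r+2$, as required; both numbers are less than $2Q$. The result is the number of successes in the required number of trials, obtained with a bounded number of blocks.
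\end{proof}

\end{document}
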